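\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Relatively trivial log canonical pairs]{A short proof of the minimal model theorem for relatively trivial log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{divisor}{Divisors}
\newtheorem*{pairs}{Pairs and models}
\newtheorem{stepA}{Step}
\newtheorem{stepB}{Step}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\begin{abstract}
Hashizume proved that a projective log canonical pair whose log canonical divisor is pulled back from a variety $Z$ has a good minimal model or a Mori fiber space, provided that this holds for Kawamata log terminal pairs of dimension at most $\dim Z$. We give a short proof of this theorem by following the positive part of the Nakayama--Zariski decomposition along a segment of boundaries.
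\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

All varieties in this paper are defined over $\mathbb{C}$.

For pairs with rational boundary, the goal of the minimal model program is the following statement.

\begin{conj}\label{conj}
Every projective log canonical pair $(X,\Delta)$ with $\Delta$ a $\Q$-divisor has a good minimal model or a Mori fiber space.
\end{conj}

When $K_X+\Delta$ is pulled back from a variety $Z$, one expects the problem to depend on $\dim Z$ rather than on $\dim X$. For Kawamata log terminal (klt) pairs this follows from Ambro's canonical bundle formula \cite{A}. For log canonical (lc) pairs it is the following theorem of Hashizume, which we reprove here in full.

\begin{theo}[{\cite[Theorem 1.2]{H1}}]\label{main}
Let $d\geq0$ be an integer such that Conjecture \ref{conj} holds for klt pairs of dimension at most $d$.

Let $(X,\Delta)$ be a projective lc pair with $\Delta$ a $\Q$-divisor, and let $\pi\colon X\to Z$ be a surjective morphism onto a normal projective variety with $\dim Z\leq d$. If $K_X+\Delta\sim_{\Q,Z}0$, then $(X,\Delta)$ has a good minimal model or a Mori fiber space.
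\end{theo}

Several other results bear on Theorem \ref{main}. Gongyo and Lehmann \cite{GL} treated klt pairs of numerical dimension zero on the general fiber. The case $X=Z$ follows by combining results on non-vanishing, minimal models and abundance from \cite{DHP}, \cite{G}, \cite{B1} and \cite{FG2}; see \cite{FG3}. Hashizume and Hu \cite{HH} developed the method of \cite{H1} further for log abundant pairs. The b-semiampleness theorem of Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} (see also \cite{HLS}) produces an lc pair on $Z$. It thereby reduces Theorem \ref{main} to the case $X=Z$, where the passage from klt to lc pairs remains to be made. Finally, proofs of Conjecture \ref{conj} itself were announced in 2026; see \cite{HJL} and the work of OpenAI cited there. We take none of these routes. The results quoted in our proof all predate \cite{H1}, and the case $X=Z$ is proved along with the rest.

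The argument runs as follows. Call a divisor \emph{good} if its positive part becomes semi-ample on some resolution. An lc pair has a good minimal model exactly when $L=K_X+\Delta$ is good, and goodness both ascends and descends along surjective morphisms. So we may assume that $S=\rd{\Delta}$ is trivial over $Z$ and that $(X,\Delta-S)$ is klt. We fix one number $\epsilon$, given by the ACC theorems, and join $L$ by a segment to $L-\epsilon S+\tau A$. Here $A$ is the pullback of an ample divisor and $\tau\geq0$ is the pseudo-effective threshold. We take one minimal model $Y$, for a point of this segment near $L$. By continuity of positive parts we may replace $L$ by $L_Y$, which is trivial over the corresponding ample model $T$. If $\dim T<d$ we are done by induction. Otherwise the ACC forces $\tau=0$. Then $L_Y$ is the sum of a semi-ample divisor and a multiple of $S_Y$, and we finish by a form of special termination.

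The overall strategy is Hashizume's. From \cite{H1} we take the induction on $\dim Z$, the device that makes $S$ trivial over the base, the direction $-\epsilon S+\tau A$, and the use of the ACC theorems and of special termination. Ambro's formula, the ACC theorems and the gluing theorem of \cite{FG2} are still needed. The simplifications are these.
\begin{itemize}
\item We run no minimal model program (MMP) on the base, so none has to be lifted to $X$. This removes \cite[Section 3]{H1}. The special dlt models of \cite[Section 2]{H1} are not needed either.
\item Lemma \ref{transfer} replaces the reduction to a limit of movable divisors and the comparison of infinitely many minimal models in \cite[Lemma 4.3 and Proposition 5.1]{H1}.
\item Lemma \ref{ray} replaces the sequence of Mori fiber spaces in \cite[Proposition 5.3]{H1}. The three cases of \cite[Section 5]{H1} become one construction.
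\item The special termination we need is proved directly, by comparing two affine families of divisors. No flips are lifted to lc centers.
\end{itemize}
Other borrowed ideas are credited where they occur.

Section \ref{sec2} fixes notation and states the results that we quote. Section \ref{sec3} contains three lemmas on segments of boundaries. Section \ref{sec4} deals with klt pairs and makes the first reduction. Theorem \ref{main} is proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Our terminology is that of \cite{KM}, with the following additions.

\begin{divisor}
Varieties are normal and projective. Divisors are $\Q$-divisors, apart from the positive and negative parts recalled below. Parameters such as $t$, and the endpoints of their intervals, are rational. Given $\pi\colon X\to Z$, we say that $D$ is \emph{trivial over} $Z$, and write $D\sim_{\Q,Z}0$, if $D\sim_{\Q}\pi^*D'$ for a $\Q$-Cartier divisor $D'$. The birational transform of $D$ on a model $Y$ is written $D_Y$.

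For a $\Q$-Cartier divisor $D$ we write $\ov D$ for its pullback to a resolution. A formula involving several birational models is read on a sufficiently high common resolution, with compatible canonical divisors.
\end{divisor}

\begin{pairs}
Log minimal models, good minimal models and Mori fiber spaces are as in \cite[Definitions 2.1 and 2.2]{B2}. In \cite{H1} these models are not required to be dlt, which makes no difference below. Every lc pair has a \emph{dlt model}: a crepant birational morphism from a $\Q$-factorial dlt pair whose exceptional divisors all have coefficient one \cite[Corollary 3.6]{B2}.

Let $(X,\Delta)$ be dlt. It has a small $\Q$-factorialization, which is again dlt. Its lc centers are the strata of $\rd\Delta$. Each lc center $V$ is normal, and adjunction gives a dlt pair $(V,\Theta)$ with $K_V+\Theta=(K_X+\Delta)|_V$. The components of $\rd\Theta$ are lc centers of $(X,\Delta)$. The coefficients of $\Theta$ lie in a DCC set depending only on the set of coefficients of $\Delta$. See \cite[Corollary 1.37 and Section 4.2]{Ko} and \cite{F1}.
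\end{pairs}

A pseudo-effective divisor $D$ on a smooth variety has a Nakayama--Zariski decomposition $D=P_\sigma(D)+N_\sigma(D)$. Here $N_\sigma(D)=\sum_Q\sigma_Q(D)Q\geq0$ is a finite sum over prime divisors, depends only on the numerical class of $D$, and vanishes if $D$ is nef \cite[Chapter III]{N}.

\begin{theo}[{\cite[III.1.7, III.5.17, III.5.18]{N}, \cite[Lemma 4.1]{BH}}]\label{nakayama}
Let $D$ be a pseudo-effective divisor on a smooth variety $W$.
\begin{enumerate}
\item[(N1)] Each $\sigma_Q$ is convex and continuous on every closed segment of pseudo-effective divisors.
\item[(N2)] If $D$ is a pullback by a birational morphism $p\colon W\to X$ and $E\geq0$ is $p$-exceptional, then $P_\sigma(D+E)=P_\sigma(D)$. Moreover, $p_*N_\sigma(D)$ does not depend on the resolution $p$.
\item[(N3)] If $E\geq0$ and $\Supp E\subset\Supp N_\sigma(D)$, then $P_\sigma(D+E)=P_\sigma(D)$.
\item[(N4)] Let $f\colon W'\to W$ be a surjective morphism with $W'$ smooth. If $P_\sigma(D)$ is nef, then $P_\sigma(f^*D)=f^*P_\sigma(D)$. If $P_\sigma(f^*D)$ is nef, then $P_\sigma(\ov D)$ is nef on some resolution of $W$.
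\end{enumerate}
\end{theo}

\begin{defi}
A $\Q$-Cartier divisor $D$ is \emph{good} if it is pseudo-effective and $P_\sigma(\ov D)$ is a semi-ample $\Q$-divisor on some resolution.
\end{defi}

By (N4) the same then holds on all higher resolutions. Goodness is unaffected by $\Q$-linear equivalence and by positive rational multiples. A nef divisor is good if and only if it is semi-ample. The use of this notion to pass between a fibration and its base is well known; see \cite{GL}, \cite{Hu} and \cite{H2}.

\begin{lemm}\label{good}
Goodness has the following properties.
\begin{enumerate}
\item[(i)] Let $D$ and $D'$ be $\Q$-Cartier divisors on birational varieties $X$ and $X'$. If $\ov D-\ov{D'}$ is effective and exceptional over $X'$, then $D$ is good if and only if $D'$ is good.
\item[(ii)] If $f\colon X\to Z$ is surjective, a $\Q$-Cartier divisor $D$ on $Z$ is good if and only if $f^*D$ is good.
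\item[(iii)] An lc pair $(X,\Delta)$ has a good minimal model if and only if $K_X+\Delta$ is good. In that case all its log minimal models are good.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) follows from (N2).

For (ii), note that $D$ is pseudo-effective if and only if $f^*D$ is \cite[II.5.6]{N}. Suppose that one of them is good. By (N4), after passing to resolutions we may assume that $P_\sigma(D)$ is nef and that $P_\sigma(f^*D)=f^*P_\sigma(D)$. A divisor is rational and semi-ample if and only if its pullback by $f$ is, so both $D$ and $f^*D$ are good.

For (iii), let $(Y,\Delta_Y)$ be a log minimal model. Then $\ov{K_X+\Delta}-\ov{K_Y+\Delta_Y}$ is effective and exceptional over $Y$ \cite[Remark 2.6]{B2}. By (i), this model is good if and only if $K_X+\Delta$ is good. Finally, a log minimal model exists whenever $P_\sigma(\ov{K_X+\Delta})$ is nef on some resolution \cite[Theorem 1.1]{BH}.
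\end{proof}

We also quote the following four theorems.

\begin{theo}[{\cite[Theorem 4.1]{A}}]\label{ambro}
Let $(X,\Delta)$ be klt, and let $\pi\colon X\to Z$ be surjective with connected fibers. If $K_X+\Delta\sim_{\Q,Z}0$, then $K_X+\Delta\sim_\Q\pi^*(K_Z+\Psi)$ for some klt pair $(Z,\Psi)$.
\end{theo}

\begin{theo}[{\cite[Corollaries 1.1.7 and 1.3.3]{BCHM}, \cite[Theorems 1.1 and 4.1]{B2}; see also \cite{HX}}]\label{mmp}
Let $(X,\Delta)$ be a $\Q$-factorial dlt pair.
\begin{enumerate}
\item[(i)] A $(K_X+\Delta)$-MMP with scaling of an ample divisor ends with a Mori fiber space if $K_X+\Delta$ is not pseudo-effective. It ends with a log minimal model if $(X,\Delta)$ has one.
\item[(ii)] Let $X\to Z$ be surjective, $K_X+\Delta\sim_{\Q,Z}0$ and $0\leq S\leq\Delta$. Then a $(K_X+\Delta-S)$-MMP over $Z$ with scaling of an ample divisor ends with a good minimal model or a Mori fiber space over $Z$.
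\end{enumerate}
Moreover, for any klt pair $(Z,\Psi)$ and ample divisor $H$ on $Z$, the least real number $\tau\geq0$ such that $K_Z+\Psi+\tau H$ is pseudo-effective is rational.
\end{theo}

\begin{theo}[{\cite[Theorem 1.7]{B2}, a consequence of \cite{FG2}}]\label{semiample}
Let $(X,\Delta)$ be a $\Q$-factorial dlt pair with $L=K_X+\Delta$ nef, and let $F\geq0$ have support $\rd\Delta$. Suppose that $L$ is semi-ample on each component of $\rd\Delta$ and that $L-tF$ is semi-ample for all small $t>0$. Then $L$ is semi-ample.
\end{theo}

\begin{theo}[{\cite[Theorems 1.1 and 1.5]{HMX}}]\label{acc}
Given $n$ and a finite set $I\subset[0,1)$, there is a rational number $0<\epsilon<1$ with the following property. Let $\dim Y\leq n$, let $B$ be a divisor on $Y$ with coefficients in $I$, and let $S$ be a reduced divisor having no component in common with $B$.
\begin{enumerate}
\item[(i)] If $Y$ is $\Q$-factorial and $(Y,B+(1-\epsilon)S)$ is lc, then $(Y,B+S)$ is lc.
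\item[(ii)] If $0<\nu\leq\epsilon$, the pair $(Y,B+(1-\nu)S)$ is lc, and $K_Y+B+(1-\nu)S\equiv0$, then $S=0$.
\end{enumerate}
\end{theo}

Indeed, counterexamples to (i) with $\epsilon\to0$ would give a strictly increasing sequence of lc thresholds. Counterexamples to (ii) with $\nu_k\downarrow0$ would give numerically trivial lc pairs using infinitely many coefficients from the DCC set $I\cup\{1-\nu_k\}_k$. The two cited theorems exclude these possibilities.

An \emph{ACC constant} for an lc pair $(X,\Delta)$ is such an $\epsilon$, for $n=\dim X$ and $I$ the set of coefficients of $\Delta-\rd\Delta$.

\section{Minimal model program along a segment}\label{sec3}

In this section $X$ is $\Q$-factorial, $\Delta_t$ is a divisor depending affinely on $t\in\Q$, and $L_t=K_X+\Delta_t$. From now on an MMP means a finite sequence of flips and divisorial contractions.

\begin{rema}\label{support}
Let $\phi\colon X\dashrightarrow Y$ be an MMP for the log canonical divisor $L$ of a dlt pair. Let $p\colon W\to X$ be a resolution dominating all the intermediate models. The divisor $E=\ov L-\ov{L_Y}$ is effective and exceptional over $Y$, and \emph{$\phi$ is an isomorphism near $p(w)$ for every $w\notin\Supp E$.}

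Since $E$ is the sum of the contributions of the steps, it suffices to check this for one step, with contraction $X\to U$. Then $-E$ is nef over $U$. If $X\to U$ is not an isomorphism over a point, $E$ is negative on some curve in the fiber of $W\to U$ over that point. By \cite[Lemma 3.39]{KM} the whole fiber lies in $\Supp E$.
\end{rema}

The first lemma is a standard use of the length of extremal rays; compare \cite[Proposition 3.2]{B1}.

\begin{lemm}\label{segment}
Let $a<b$. Suppose that $(X,\Delta_t)$ is dlt and $L_t$ is good for all $t\in[a,b]$. Then there are $c\in(a,b]$, a map $X\dashrightarrow Y$ and a contraction $Y\to T$ such that
\begin{enumerate}
\item[(i)] $X\dashrightarrow Y$ is an $L_t$-MMP for every $t\in(a,c]$,
\item[(ii)] $L_{t,Y}$ is semi-ample for every $t\in[a,c]$, and
\item[(iii)] $L_{t,Y}\sim_{\Q,T}0$ for every $t\in\Q$, and $\dim T=\kappa(L_t)$ for $t\in(a,c)$.
\end{enumerate}
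\end{lemm}

\begin{proof}
By Lemma \ref{good} and Theorem \ref{mmp}, some $L_a$-MMP makes $L_a$ semi-ample. After decreasing $b$, it is an $L_t$-MMP for all $t\in[a,b]$. So we may assume that $L_a$ is semi-ample. Let $n=\dim X$, and let $m$ be a positive integer with $mL_a$ Cartier. Choose $0<\theta<1$ with $2n\theta<(1-\theta)/m$, and put $c=(1-\theta)a+\theta b$. Run an $L_c$-MMP $X\dashrightarrow Y$ that makes $L_c$ semi-ample.

The first extremal ray is $L_b$-negative, because $L_a$ is nef. It is therefore spanned by a curve $\gamma$ with $-L_b\cdot\gamma\leq2n$ \cite[Theorem 18.2]{F2}. Then
\[
0\leq(1-\theta)L_a\cdot\gamma<-\theta L_b\cdot\gamma<(1-\theta)/m,
\]
so $L_a\cdot\gamma=0$. After this step $mL_a$ is still Cartier and semi-ample, and the pair with boundary $\Delta_b$ is still dlt. Thus the argument applies to every step, which proves (i) and (ii).

Let $Y\to T$ be the contraction defined by $L_{a,Y}+L_{c,Y}$. Both summands are semi-ample, so both are pulled back from semi-ample divisors on $T$, whose sum is ample. This gives (iii).
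\end{proof}

The second lemma says that an MMP for a nearby point of the segment does not change the positive part of $L_0$, even though its steps may be $L_0$-positive.

\begin{lemm}\label{transfer}
Suppose that $L_t$ is pseudo-effective for $t\in[0,1]$ and that $(X,\Delta_t)$ is klt for $t\in(0,1]$. There is $b\in(0,1]$ such that, for every $u\in(0,b]$ and every $L_u$-MMP $X\dashrightarrow Y$,
\[
P_\sigma(\ov{L_0})=P_\sigma(\ov{L_{0,Y}}).
\]
In particular, $L_0$ is good if and only if $L_{0,Y}$ is good.
\end{lemm}

\begin{proof}
For a prime divisor $Q$ on $X$, the function $t\mapsto\sigma_Q(\ov{L_t})$ is nonnegative and convex on $[0,1]$. Its zero set is thus an interval, possibly empty. For all but finitely many $Q$ this interval contains $0$ and $1$. Choose $b$ so that each of these functions is either identically zero or everywhere positive on $(0,b]$.

On a common resolution of $X$ and $Y$ we can write
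\[
\ov{L_0}+E_1+E_2=\ov{L_{0,Y}}+E_3
\]
with all $E_k\geq0$, where $E_1$ is exceptional over $X$, the components of $E_2$ are divisors of $X$ contracted on $Y$, and $E_3$ is exceptional over $Y$. The components of $E_2$ occur in $\ov{L_u}-\ov{L_{u,Y}}$, hence in $N_\sigma(\ov{L_u})$ by (N2). By the choice of $b$ they occur in $N_\sigma(\ov{L_t})$ for all $t\in(0,b]$. For these $t$, (N2) and (N3) give
\[
P_\sigma(\ov{L_t})=P_\sigma(\ov{L_t}+E_1)=P_\sigma(\ov{L_t}+E_1+E_2).
\]
By (N1) this also holds at $t=0$. There the right-hand side is $P_\sigma(\ov{L_{0,Y}})$, by (N2).
\end{proof}

The third lemma is a variant of the Mori fiber space argument of \cite[Proposition 8.7]{DHP} and \cite[Lemma 3.1]{G}.

\begin{lemm}\label{ray}
Let $(X,\Delta)$ be lc, let $S=\rd\Delta$, and let $\epsilon$ be an ACC constant for $(X,\Delta)$. Put $\Delta_t=\Delta-t\epsilon S+tA$, where $A\geq0$ and $(X,\Delta_1)$ is klt. If $L_u$ is pseudo-effective for some $u\in(0,1)$, then $L_1$ is pseudo-effective.
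\end{lemm}

\begin{proof}
Otherwise an $L_1$-MMP leads to a Mori fiber space $Y\to U$. Since $(Y,\Delta_Y-\epsilon S_Y)$ is klt, $(Y,\Delta_Y)$ is lc by Theorem \ref{acc} (i). Let $\gamma$ be a curve in a fiber. As $\rho(Y/U)=1$, every pseudo-effective divisor on $Y$ is nonnegative on $\gamma$. From $L_{1,Y}\cdot\gamma<0\leq L_{u,Y}\cdot\gamma$ and $A_Y\cdot\gamma\geq0$ we get
\[
0<L_{0,Y}\cdot\gamma<\epsilon S_Y\cdot\gamma .
\]
So $S_Y$ is ample over $U$, and $K_Y+\Delta_Y-\nu S_Y\equiv_U0$ for some $0<\nu<\epsilon$. On a general fiber this contradicts Theorem \ref{acc} (ii).
\end{proof}

\section{The klt case and a reduction}\label{sec4}

The assumption on klt pairs in Theorem \ref{main} enters only through the next proposition.

\begin{prop}\label{klt}
Assume Conjecture \ref{conj} for klt pairs of dimension at most $d$. Let $(X,\Delta)$ be klt and let $X\to Z$ be a contraction with $\dim Z\leq d$. If $K_X+\Delta$ is pseudo-effective and trivial over $Z$, then it is good.
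\end{prop}

\begin{proof}
Take $(Z,\Psi)$ as in Theorem \ref{ambro}. Then $K_Z+\Psi$ is pseudo-effective, so $(Z,\Psi)$ has a good minimal model by assumption. Now apply Lemma \ref{good} (iii) and (ii).
\end{proof}

In the next lemma, the restriction to an lc center follows \cite[Corollary 3.2]{FG1}, and the relative MMP follows \cite[Lemma 4.3]{H1}.

\begin{lemm}\label{reduction}
Let $(X,\Delta)$ be lc, let $\pi\colon X\to Z$ be surjective, and suppose that $K_X+\Delta\sim_\Q\pi^*D$ with $D$ pseudo-effective. To show that $K_X+\Delta$ is good we may assume, without changing $\dim Z$, that
\begin{enumerate}
\item[(i)] $X$ is $\Q$-factorial and $\pi$ has connected fibers, and
\item[(ii)] $S=\rd\Delta$ is trivial over $Z$ and $(X,\Delta-S)$ is klt.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma \ref{good} (ii), it suffices to show that the pullback of $D$ by any one surjective morphism is good. Pass to a dlt model. If a component of $\rd\Delta$ dominates $Z$, replace $(X,\Delta)$ by the pair induced on that component, and start again. Since $\dim X$ drops each time, we reach a $\Q$-factorial dlt pair for which $S=\rd\Delta$ is vertical over $Z$.

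Now $(X,\Delta-S)$ is klt and $K_X+\Delta-S$ is trivial on the generic fiber. By Theorem \ref{mmp} (ii), an MMP over $Z$ leads to a good minimal model $(X',\Delta'-S')$ over $Z$. Let $X'\to Z'$ be the contraction over $Z$ defined by $K_{X'}+\Delta'-S'$. Then $\dim Z'=\dim Z$. Each step is crepant for $K_X+\Delta$, so $(X',\Delta')$ is lc and $K_{X'}+\Delta'$ is $\Q$-linearly equivalent to the pullback of $D$. Both $K_{X'}+\Delta'$ and $K_{X'}+\Delta'-S'$ are trivial over $Z'$, hence so is $S'$. We replace $(X,\Delta)\to Z$ by $(X',\Delta')\to Z'$.
\end{proof}

\section{Proof of the main theorem}\label{sec5}

Consider the following statement.
\begin{enumerate}
\item[$(\mathrm G_d)$] If $(X,\Delta)$ is lc, $X\to Z$ is surjective, $\dim Z\leq d$, and $K_X+\Delta$ is pseudo-effective and trivial over $Z$, then $K_X+\Delta$ is good.
\end{enumerate}
We deduce Theorem \ref{main} from Proposition \ref{special}, which is stated and proved afterwards.

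\begin{proof}[Proof of Theorem \ref{main}]
If $K_X+\Delta$ is not pseudo-effective, Theorem \ref{mmp} (i) applied to a dlt model gives a Mori fiber space. By Lemma \ref{good} (iii) it remains to prove $(\mathrm G_d)$. This is clear for $d=0$. By induction we may assume $(\mathrm G_{d-1})$ and $\dim Z=d\geq1$. We may also assume the conditions of Lemma \ref{reduction}. Put $L=K_X+\Delta$.

\begin{stepA}
We choose a segment.

Let $\epsilon$ be an ACC constant for $(X,\Delta)$, and let $H$ be an ample divisor on $Z$. Let $\tau\geq0$ be the least real number such that $L-\epsilon S+\tau\pi^*H$ is pseudo-effective. The pair $(X,\Delta-\epsilon S)$ is klt and $L-\epsilon S$ is trivial over $Z$, so $\tau$ is rational by Theorem \ref{ambro} and the last assertion of Theorem \ref{mmp}. Take a general effective $A\sim_\Q\pi^*H$ such that $(X,\Delta-\epsilon S+\tau A)$ is klt, and put
\[
\Delta_t=\Delta-t\epsilon S+t\tau A,\qquad L_t=K_X+\Delta_t .
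\]
For $t\in(0,1]$ the pair $(X,\Delta_t)$ is klt, and $L_t$ is pseudo-effective and trivial over $Z$. Hence $L_t$ is good by Proposition \ref{klt}.
\end{stepA}

\begin{stepA}
We pass to a minimal model.

Take $b$ as in Lemma \ref{transfer}. Apply Lemma \ref{segment} on $[b/2,b]$ to obtain $c$ and $X\dashrightarrow Y\to T$, and fix $u\in(b/2,c)$. By Lemma \ref{transfer} it suffices to show that $L_Y$ is good.

The pair $(Y,\Delta_{u,Y})$ is klt and $\Delta_u\geq\Delta-\epsilon S$. So $(Y,\Delta_Y)$ is lc by Theorem \ref{acc} (i). The divisor $L_Y$ is pseudo-effective and trivial over $T$, and $\dim T=\kappa(L_u)\leq d$. If $\dim T<d$, then $L_Y$ is good by $(\mathrm G_{d-1})$.

Assume therefore that $\kappa(L_u)=d$, so that $L_u$ is pulled back from a big divisor on $Z$. Then $L_u-u\eta A$ is pseudo-effective for small $\eta>0$. If $\tau>0$, we take $\eta<\tau$ and apply Lemma \ref{ray} with $(\tau-\eta)A$ in place of $A$. It shows that $L-\epsilon S+(\tau-\eta)A$ is pseudo-effective, contrary to the definition of $\tau$. Thus $\tau=0$.
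\end{stepA}

\begin{stepA}
We check the hypotheses of Proposition \ref{special} on a dlt model $g\colon(Y',\Delta')\to(Y,\Delta_Y)$.

Since $\tau=0$, we have
\[
K_{Y'}+\Delta'=C+F,\qquad C=g^*L_{u,Y},\quad F=u\epsilon\,g^*S_Y ,
\]
and $C$ is semi-ample. Every $g$-exceptional divisor occurs in $F$, because $(Y,\Delta_Y-u\epsilon S_Y)$ is klt. Hence $\Supp F=\rd{\Delta'}$. For $t>0$ we have
\[
K_{Y'}+\Delta'+tC=(1+t)\,g^*L_{s,Y},\qquad s=\frac{tu}{1+t}\in(0,u).
\]
The pair $(Y,\Delta_{s,Y})$ is klt, since it lies strictly between an lc pair and a klt pair. The divisor $L_{s,Y}$ is pseudo-effective and trivial over $T$. So it has Iitaka dimension at most $d$, and it is good by Proposition \ref{klt}. By Proposition \ref{special}, $K_{Y'}+\Delta'$ is good, and hence so is $L_Y$.\qedhere
\end{stepA}
\end{proof}

Step \ref{B2} of the next proof uses the finiteness behind Shokurov's difficulty, as in \cite{F1}. Step \ref{B3} uses the observation that a model which is minimal on an interval of parameters close enough to $0$ is minimal at $0$; compare \cite[Section 2]{L} and \cite[Section 4]{B2}.

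\begin{prop}\label{special}
Assume $(\mathrm G_{d-1})$. Let $(X,\Delta)$ be a $\Q$-factorial dlt pair such that
\[
L=K_X+\Delta\sim_\Q C+F,
\]
where $C$ is semi-ample, $F\geq0$ and $\Supp F=\rd\Delta$. Suppose that $L+tC$ is good and $\kappa(L+tC)\leq d$ for all $t>0$. Then $L$ is good.
\end{prop}

\begin{proof}
Choose $C\geq0$ general in its $\Q$-linear class, so that $(X,\Delta+C)$ is dlt and $\rd{\Delta+C}=\rd\Delta$. On a model $X_j$ we denote birational transforms by the index $j$, and we put $L_{j,t}=L_j+tC_j$.

\begin{stepB}\label{B1}
We construct a sequence of models $X=X_0,X_1,X_2,\dots$.

For $j\geq1$, apply Lemma \ref{segment} to $L_{j-1,t}$ on the interval $[2^{-j},2^{-j+1}]$. We obtain a map $\phi_j\colon X_{j-1}\dashrightarrow X_j$, a contraction $X_j\to T_j$ and an interval $I_j=(2^{-j},c_j)$. For $t\in I_j$, the map $\phi_j$ is an $L_{j-1,t}$-MMP and $L_{j,t}$ is semi-ample. Both $L_j$ and $C_j$ are trivial over $T_j$.

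To see that the construction can be continued, put
\[
E_{j,t}=\ov{L_{j-1,t}}-\ov{L_{j,t}} .
\]
This divisor is affine in $t$, exceptional over $X_j$, and effective for $t\in I_j$. It is also non-increasing in $t$. For $j\geq2$ this holds because $I_{j-1}$ lies to the right of $I_j$, and $E_{j,t}\leq0$ for $t\in I_{j-1}$ by the negativity lemma, $L_{j-1,t}$ being nef. For $j=1$ it holds because $C$ is nef, so that $\ov C-\ov{C_1}\leq0$. Therefore
\begin{equation}\label{mono}
0\leq E_{j,t}\leq E_{j,0}\qquad(0\leq t\leq c_j).
\end{equation}
By Lemma \ref{good} (i), $L_{j,t}$ is good for $0<t\leq c_j$. The pair $(X_j,\Delta_j+tC_j)$ is $\Q$-factorial dlt for $t=c_j$, hence for $0\leq t\leq c_j$. So we can continue. By \eqref{mono} we also have $\dim T_j=\kappa(L+tC)\leq d$ for $t\in I_j$, and it suffices to prove that some $L_j$ is semi-ample.

For $t\in I_j$, an lc place of $(X_j,\Delta_j+tC_j)$ has coefficient zero in $E_{j,t}$. By Remark \ref{support}, $\phi_j^{-1}$ is therefore an isomorphism at the generic point of each stratum of $\rd{\Delta_j}$. So the number of strata does not increase with $j$. For $j\gg0$ the map $\phi_j$ then matches the lc centers of $(X_{j-1},\Delta_{j-1})$ bijectively with those of $(X_j,\Delta_j)$, and is an isomorphism at their generic points.

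Fix an lc center $V$, with transforms $V_j\subset X_j$ for $j\gg0$. In the next two steps we prove:
\begin{enumerate}
\item[$(*)$] For $j\gg0$, the divisor $L_j|_{V_j}$ is semi-ample and $\phi_j$ is an isomorphism near $V_{j-1}$.
\end{enumerate}
This is clear if $V$ is a point. By induction we assume it for all lc centers of smaller dimension.
\end{stepB}

\begin{stepB}\label{B2}
Use adjunction to write
\[
M_{j,t}=L_{j,t}|_{V_j}=K_{V_j}+\Theta_j+tC_j|_{V_j}.
\]
We find an index $i$ such that
\begin{equation}\label{positive}
P_\sigma(\ov{M_{i,t}})=\ov{M_{j,t}}\qquad(j\geq i,\ t\in I_j).
\end{equation}

Compute $E_{j,t}$ on a resolution which is an isomorphism over the generic point of $V$. Its support does not contain the transform of $V$, and its restriction to that transform gives
\begin{equation}\label{restrict}
E_{j,t}|_V=\ov{M_{j-1,t}}-\ov{M_{j,t}}.
\end{equation}
For a prime divisor $Q$ over $V$, let $a_j(Q)$ be its log discrepancy with respect to $(V_j,\Theta_j)$. By \eqref{mono} and \eqref{restrict}, $a_j(Q)$ is non-decreasing in $j$.

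By $(*)$ for smaller centers, there is $k$ such that $(V_k,\Theta_k)\dashrightarrow(V_j,\Theta_j)$ is an isomorphism near $\rd{\Theta_k}$ for all $j\geq k$. Let $\mathcal Q$ be the set of $Q$ with $a_k(Q)<1$ whose center on $V_k$ is not contained in $\rd{\Theta_k}$. This set is finite, because $(V_k,\Theta_k)$ is klt outside $\rd{\Theta_k}$ \cite[Proposition 2.36]{KM}.

Suppose that $Q\in\mathcal Q$ is a divisor on infinitely many $V_j$. Then the non-increasing sequence $1-a_j(Q)$ has infinitely many terms in the DCC set containing the coefficients of the $\Theta_j$. Hence it is eventually constant. So we can choose $i\geq k$ such that each $Q\in\mathcal Q$ either is a divisor on no $V_j$ with $j\geq i$, or has $a_j(Q)$ constant for $j\geq i$.

Now let $j\geq i$ and let $Q$ be a prime divisor on $V_j$. If $a_i(Q)<a_j(Q)$, then $a_k(Q)<a_j(Q)\leq1$, and so $Q\in\mathcal Q$. This contradicts the choice of $i$. Thus $a_i(Q)=a_j(Q)$ for all such $Q$, which means that $\ov{M_{i,0}}-\ov{M_{j,0}}$ is exceptional over $V_j$. For $t\in I_j$, summing \eqref{mono} and \eqref{restrict} gives
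\[
0\leq\ov{M_{i,t}}-\ov{M_{j,t}}\leq\ov{M_{i,0}}-\ov{M_{j,0}}.
\]
Since $M_{j,t}$ is semi-ample, $M_{i,t}$ is pseudo-effective, and \eqref{positive} follows from (N2).
\end{stepB}

\begin{stepB}\label{B3}
We prove $(*)$.

The effective divisor $F_i\sim_\Q L_i-C_i$ is trivial over $T_i$, so it does not dominate $T_i$. Its support contains $V_i$. Hence the normalized image of $V_i$ in $T_i$ has dimension at most $d-1$, and every $M_{i,t}$ is trivial over it. Moreover $M_{i,t}$ is pseudo-effective for $t\in\bigcup_{j\geq i}I_j$, hence for all $t\in[0,2^{-i}]$. For these $t$ it is the log canonical divisor of a dlt pair, so it is good by $(\mathrm G_{d-1})$.

Apply Lemma \ref{segment} on $[0,2^{-i}]$ to a small $\Q$-factorialization of $V_i$. We obtain $c>0$ and a single model, with transforms $M'_t$ of $M_{i,t}$, such that $M'_0$ is semi-ample and
\[
P_\sigma(\ov{M_{i,t}})=\ov{M'_t}\qquad(0<t\leq c).
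\]
For $j\gg0$ we have $I_j\subset(0,c)$, so \eqref{positive} gives $\ov{M_{j,t}}=\ov{M'_t}$ for $t\in I_j$. Both sides are affine in $t$, so they agree for all $t$.

Taking $t=0$ shows that $L_j|_{V_j}$ is semi-ample. By \eqref{restrict} we also get $E_{j,t}|_V=0$ for all $t$ and $j\gg0$. For $t\in I_j$ the divisor $E_{j,t}$ is effective, so its support is disjoint from the transform of $V$. By Remark \ref{support}, $\phi_j$ is an isomorphism near $V_{j-1}$. This proves $(*)$.
\end{stepB}

\begin{stepB}
We show that $L_j$ is semi-ample for $j\gg0$.

By $(*)$, $L_j$ is semi-ample on each component of $\Supp F_j=\rd{\Delta_j}$. Furthermore
\[
(1+t)L_j\sim_\Q L_{j,t}+tF_j .
\]
Taking $t\in I_j$, we see that $L_j$ is also nonnegative on curves not contained in $\Supp F_j$. So $L_j$ is nef. For $0<t\leq c_j$ the divisor $L_{j,t}$ is then nef and good, hence semi-ample. Equivalently, $L_j-\frac{t}{1+t}F_j$ is semi-ample. By Theorem \ref{semiample}, $L_j$ is semi-ample.\qedhere
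\end{stepB}
\end{proof}

\begin{rema}
Suppose that $K_X+\Delta$ is pulled back from a big divisor on $Z$. Then we may choose $\epsilon$ so small that the same holds for $L-\epsilon S$. Over bases of dimension $d$, Proposition \ref{klt} is then applied only to pullbacks of big divisors, and for these the required good minimal models exist by \cite{BCHM}. So in this case Conjecture \ref{conj} is needed only for klt pairs of dimension at most $d-1$. This recovers the refinement \cite[Proposition 5.4]{H1}, which is used there for the finite generation of log canonical rings of fivefolds not of log general type.
\end{rema}

\end{document}
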